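# Global optimality and its breakdown in the finite-stiffness control of levitated nanoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle with inertia can be driven between two equilibrium states by a harmonic trap of bounded stiffness. Baldovin *et al.* proposed a three-bang protocol for the fastest connection and a bang–Euler-Lagrange–bang protocol for the cheapest one. They left open whether other protocols do better. We show that the answer depends on the regime. Three bangs are globally optimal below an explicit duration, which is infinite for non-oscillating traps. For all sufficiently long times, the minimizer of the work is unique and has the proposed three-stage form. Both proposals fail for fast driving at large quality factor $Q$. In that limit we determine the true minimal time, and the true minimal work for every duration above it. Decompression can be accelerated by a factor of order at least $Q/\ln Q$ over any three-bang protocol, while the work remains finite.

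---

Finite-time thermodynamics asks how fast, and at what cost, a small system can be moved between prescribed states. Pontryagin's maximum principle (PMP) handles the limited range of laboratory controls, but it only selects candidates. When the control multiplies the state, as a trap stiffness does, the problem is not convex, and a candidate may lose to a protocol of very different shape.

For overdamped particles, the harmonic problem has been solved with unbounded [1] and bounded [2] stiffness. With inertia and no bounds, optimal protocols contain impulsive kicks [3,4], and extremal equations, expansions and lower bounds are available [5,6]. Baldovin *et al.* [7] combined inertia and bounds, and implemented their protocols on a levitated nanoparticle. They stated the global optimality of these protocols, for both time and work, as an open problem. A recent bound for the same model limits the reachable kinetic temperature, without a prescribed target state [8]. For an isolated oscillator, protocols with many switchings can be the fastest and give logarithmic times [9]. There the entropy is conserved, whereas here it must change through contact with the bath.

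In this Letter we address the open problem of Ref. [7]. We prove global optimality in some regimes and disprove it in others. At weak damping, we obtain the exact limiting optimum over all bounded protocols, without assuming that the stiffness varies slowly. All proofs are in the Supplemental Material (SM).

*Model.-* We use the units of Ref. [7]. For mass $m$, friction $\gamma$ and stiffness $\kappa$, the time is $s=\gamma t/m$ and the control is $k=m\kappa/\gamma^2$. Energies are in units of $k_BT$. The scaled moments $(u_1,u_2,u_3)=(\langle x^2\rangle,\langle xv\rangle,\langle v^2\rangle)$ form the covariance matrix $\Sigma$ and obey

$$\dot u_1=2u_2,\qquad \dot u_2=u_3-ku_1-u_2,\qquad \dot u_3=2-2u_3-2ku_2 .\tag{1}$$

A *protocol* is a measurable $k(s)\in[k_-,k_+]$ that takes $(1/k_i,0,1)$ exactly to $(1/k_f,0,1)$ in a time $s_f$. Here $0\le k_-<k_i,k_f<k_+$ and $k_i\neq k_f$. A *bang* is an interval with $k=k_-$ or $k=k_+$.

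We work with

$$\sigma=\sqrt{u_1},\quad p=\dot\sigma,\quad D=\det\Sigma,\quad z=\tfrac12\ln D,\quad \theta=\frac1a=\frac{D}{\sigma^2}.$$

Thus $z$ is the entropy up to a constant, and $u_3=p^2+\theta$. Equation (1) becomes

$$\ddot\sigma+\dot\sigma+k\sigma=D/\sigma^3,\qquad \dot D=2(\sigma^2-D),\tag{2}$$

so that $\dot z=a-1$. The irreversible work [7] is

$$W=\int_0^{s_f}(u_3+a-2)\,ds=\int_0^{s_f}(p^2+\theta\dot z^2)\,ds .\tag{3}$$

The total work is $W-\Delta$, where $\Delta=z_f-z_i=\frac12\ln(k_i/k_f)$.

By *weak damping* we mean $Q=\sqrt{k_i}\to\infty$, with $k_f/k_i$ and $k_\pm/k_i$ fixed and $k_->0$. This corresponds to lowering the gas pressure in a given optical trap.

*Minimal time.-* The three-bang protocols of Ref. [7] follow the order $(k_+,k_-,k_+)$ for compression and $(k_-,k_+,k_-)$ for decompression. Let $s_{\rm th}$ be their shortest duration, with $s_{\rm th}=\infty$ if none exists. Let $s_{\min}$ be the minimum over all protocols. Define

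$$s_c=\frac{\pi-\arctan 2\omega}{\omega},\qquad \omega=\sqrt{k_+-\tfrac14},\tag{4}$$

with $s_c=\infty$ for $k_+\le1/4$.

**Result 1.** *If $s_{\min}\le s_c$, every fastest protocol has exactly three bangs, in the above order. Hence $s_{\min}=s_{\rm th}$ whenever $s_{\rm th}\le s_c$, and for all $k_i,k_f$ when $k_+\le1/4$.*

Some restriction is necessary. Put $\omega_\pm=\sqrt{k_\pm/k_i}$, and let $\Lambda$ be the unique positive root of

$$\frac12\ln\frac{\Lambda^2+\omega_+^2}{\Lambda^2+\omega_-^2}=\sum_\pm\frac{\Lambda}{\omega_\pm}\Big(\frac\pi2\pm\arctan\frac{\Lambda}{\omega_\pm}\Big).\tag{5}$$

**Result 2.** *At weak damping, decompression has*

$$s_{\min}=\frac{\ln Q}{\Lambda Q}+O(1/Q),\tag{6}$$

*whereas $s_{\rm th}$ stays above a positive constant. Compression has*

$$\lim s_{\min}=\ln\frac{\sqrt{k_+/k_i}-1}{\sqrt{k_+/k_f}-1}<\liminf s_{\rm th}.\tag{7}$$

Three-bang decompression therefore needs a fixed fraction of the relaxation time, that is, of order $Q$ oscillations or more. The optimum needs only of order $\ln Q$. The mechanism can be read from $\dot D=2(\sigma^2-D)$. Parametric pumping stretches the distribution until even a weak bath supplies the required entropy within a few oscillations. The stretching is then undone.

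*Minimal work.-* For the work, the PMP supplies a switching function $w(s)$, with $k=k_-$ where $w>0$ and $k=k_+$ where $w<0$. In terms of the momenta of Ref. [7], $w=\varphi_2+2\varphi_3u_2/u_1$, normalized by $\varphi_0=-1$. An exact identity for the excess work of any competitor (SM, Sec. III A) gives a sufficient condition.

**Result 3.** *Suppose a protocol satisfies the PMP and, at all times, $w<1$ and*

$$2\int_s^{s_f}e^{-2(s'-s)}\,\frac{1-w(s')}{\sigma^2(s')}\,ds'\le\frac{[1-w(s)]\,\theta(s)}{\sigma^2(s)} .\tag{8}$$

*Then it is the unique global minimizer of the work.*

The test needs one quadrature along the candidate and allows any number of stages. At fixed $s_f$, the minimizer passes it whenever $k_f$ is close enough to $k_i$. For long times no test is needed.

**Result 4.** *For any $k_\pm,k_i,k_f$ there is an $s_0$ such that, for all $s_f\ge s_0$, exactly one protocol minimizes the work. It consists of a bang, an Euler-Lagrange arc lying strictly inside the bounds, and a second bang. Both bangs are at $k_+$ for compression and at $k_-$ for decompression.*

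This proves the central proposal of Ref. [7] in the long-time regime for which it was put forward. As $s_f\to\infty$, the optimum approaches the geodesic of the known thermodynamic metric $(1+e^{2z})dz^2$ [10]. That geodesic reduces to the overdamped protocol, Eq. (12) of Ref. [7], when $k\ll1$.

We finally solve the weak-damping problem at fixed $s_f$. Let $k_b=k_-$ for decompression and $k_b=k_+$ for compression. The variable $y=\sqrt{k_bD}$ runs from $y_i=\sqrt{k_b/k_i}$ to $y_f=\sqrt{k_b/k_f}$. Introduce a parameter $\varepsilon$ as follows.

| | Range of $\varepsilon$ | $\theta_\varepsilon(y)$ | $y_*$ |
|---|---|---|---|
| Decompression | $(0,\,1-y_i^2)$ | $\max(1-\sqrt\varepsilon,\,y)$ | $\min(y_f,\sqrt{1-\varepsilon})$ |
| Compression | $(0,\,(y_i-1)^2)$ | $\min(1+\sqrt\varepsilon,\,y)$ | $y_f$ |

**Result 5.** *Fix any $s_f>0$ for decompression, or any $s_f$ above the limit (7) for compression. At weak damping, the minimum of $W$ over all protocols converges to $W_\infty(s_f)$, given parametrically by*

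$$s_f=\int_{y_i}^{y_*}\frac{\theta_\varepsilon}{1-\theta_\varepsilon}\frac{dy}{y},\qquad W_\infty=\int_{y_i}^{y_*}(1-\theta_\varepsilon)\frac{dy}{y}+\int_{y_*}^{y_f}(1+y^2)\frac{dy}{y}.\tag{9}$$

*If $y_*\ne y_f$, the work of every bang–Euler-Lagrange–bang protocol exceeds $W_\infty$, for large $Q$, by at least a fixed positive amount.*

The limiting protocol has up to three phases, joined by adjustments that last a few oscillations:

1. An exponential ramp $k=k_b\theta^2/y^2$ at constant $\theta$.
2. Relaxation at the bound $k_b$.
3. For fast decompression, a brief parametric burst from $y_*$ to $y_f$.

When only the ramp is present, Eq. (9) gives $W_\infty=\Delta^2/(s_f+\Delta)$. This case is known from the averaged energy equation [11]. In the opposite limit $s_f\to0$, taken after $Q\to\infty$, the total work of decompression tends to

$$W_\infty-\Delta=\frac{k_-}{2}\Big(\frac1{k_f}-\frac1{k_i}\Big).\tag{10}$$

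Equilibrium can thus be reached in a vanishing fraction of the relaxation time at finite cost. For $k_f=k_i/2$ and $k_-=k_i/10$, close to the ratios used in Ref. [7], this cost is $0.05\,k_BT$.

*Conclusions.-* The protocols of Ref. [7] are true global optima in the regimes of Results 1 and 4. At weak damping they miss faster and cheaper connections, whose limiting performance is given by Results 2 and 5.

We have not classified the optimum for every finite $Q$ and $s_f$. The threshold $s_0$ and the finite-$Q$ corrections are not explicit. In particular, we make no claim about the experimental runs of Ref. [7], for which $Q\approx40$. Their work protocol could be examined with Eq. (8). The bursts also need large amplitudes, so the anharmonicity of real traps will eventually limit them.

---

# Supplemental Material

Section I sets up the optimality conditions. Section II proves Result 1, and Sec. III proves Results 3 and 4. Section IV builds three elementary operations at weak damping. They are used in Sec. V for Result 5 and in Sec. VI for Result 2.

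## I. Pontryagin's principle

Protocols exist for large $s_f$, by inverse engineering in the spirit of Ref. [13]. Take a smooth monotone function $Z$ on $[0,1]$ that goes from $z_i$ to $z_f$ and is constant near both ends. Set

$$z(s)=Z(s/s_f),\qquad \sigma^2=e^{2z}(1+\dot z).\tag{S1}$$

Equation (2) then gives $k=e^{-2z}+O(1/s_f)$, which respects the bounds for large $s_f$.

The dynamics is affine in $k$, so weak-* convergence of controls implies uniform convergence of moments. The minimal time and the minimal work are therefore attained, and the minimizers satisfy the PMP [12]. Any protocol can be prolonged at no cost by waiting at $k_f$.

Write $\alpha=p/\sigma$ and $n=D/\sigma^4$, so that $\dot p=\sigma(n-\alpha-k)$. Since $\int a\,ds=s_f+\Delta$ is fixed, minimizing $W$ amounts to minimizing $\int u_3\,ds$. In the coordinates $(\sigma,p,D)$, call the momenta $(P_\sigma,w\sigma,-\lambda/2)$. The Hamiltonian is

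$$\mathcal H=P_\sigma p+w\sigma^2(n-\alpha-k)-\lambda(\sigma^2-D)-\pi_0(p^2+\theta),$$

with $\pi_0=-\varphi_0\ge0$. The first two momenta obey

$$\dot P_\sigma=w\sigma(3n+k)+2\lambda\sigma-2\pi_0\sigma n,\qquad \tfrac{d}{ds}(w\sigma)=-P_\sigma+w\sigma+2\pi_0p .$$

After eliminating $P_\sigma$, the PMP reads

$$\dot\lambda=2\lambda-2(\pi_0-w)/\sigma^2,\tag{S2}$$

$$\ddot w+(2\alpha-1)\dot w=2\big[(\pi_0-w)(2n-\alpha)-\lambda-\pi_0k\big],\tag{S3}$$

$$w\,(k'-k)\ge0\quad\text{for all }k'\in[k_-,k_+].\tag{S4}$$

The vector $(\pi_0,w,\dot w,\lambda)$ never vanishes.

On an interval where $w=0$ and $\pi_0=1$, Eq. (S3) gives

$$k=2n-\alpha-\lambda,\qquad \dot p=\sigma(\lambda-n).\tag{S5}$$

Equation (S2) is then equivalent to $\dot k=3k+6/\sigma^2+3\alpha-9n-8\alpha n+\alpha^2$. Since $n=u_3/u_1-\alpha^2$, this is the Euler-Lagrange equation (10) of Ref. [7].

## II. Minimal time at finite damping

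**At most two switchings.** Consider a time-optimal protocol that starts at equilibrium and has $s_f\le s_c$. Let $\Phi=\begin{pmatrix}c&g\\ \dot c&\dot g\end{pmatrix}$ be the propagator of $\ddot x+\dot x+kx=0$, with $\Phi(0)=I$.

For $k\equiv k_+$, the first zero of $c$ is at $s_c$. Sturm comparison gives $c>0$ on $[0,s_c)$ for every $k\le k_+$. Hence $\vartheta=g/c$ is increasing, with $\dot\vartheta=e^{-s}/c^2$. In this section, primes on functions denote $d/d\vartheta$.

Write $\Sigma=\Phi G\Phi^T$. Then $G(0)$ is diagonal and

$$\dot G=2e^{2s}c^2\,(-\vartheta,1)^T(-\vartheta,1).$$

The momentum conjugate to $\Sigma$ is $\Phi^{-T}P\Phi^{-1}$, where $P\ne0$ is a constant symmetric matrix. The control enters the Hamiltonian through the term $-2ke^sc^2S$, where

$$S=(-\vartheta,1)\,P\,b,\qquad b=G\,(1,\vartheta)^T .$$

Since $G'(1,\vartheta)^T=0$, we have $b'=(G_{12},G_{22})^T$. As $b_2(0)=0$, it follows that $b_2>0$ for $s>0$. Put $B=-b_1/b_2$. Direct calculation gives

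$$B'=\frac{\det G}{b_2^2},\qquad \vartheta-B=\frac{\det G+b_2^2}{G_{22}b_2},\qquad \frac S{b_2}=P_{11}\vartheta B-P_{12}(\vartheta+B)+P_{22}.$$

With $R=-G_{12}/G_{22}$, these relations imply

$$(S/b_2)'=(1+B')(P_{11}R-P_{12}),\qquad R'=\frac{b_2\,G_{22}'}{G_{22}^2}>0.\tag{S6}$$

There are three cases.

- If $P_{11}>0$, then $S/b_2$ strictly decreases and then strictly increases, with either part possibly absent. The control is $(k_-,k_+,k_-)$, with some bangs possibly absent.
- If $P_{11}<0$, the control is likewise $(k_+,k_-,k_+)$.
- If $P_{11}=0$, then $S/b_2$ is strictly monotone or a nonzero constant. There is at most one switching.

**At least two switchings.** Consider a bang $k_\pm$ that starts or ends at an equilibrium of stiffness $k_e$. Time optimality excludes $k_e=k_\pm$, since the bang would then be idle. At a signed time $t$ from that equilibrium, Eq. (1) gives

$$u_3-1=k_\pm(k_\pm/k_e-1)\,g_\pm^2(t).$$

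Here $g_\pm$ is the solution $g$ for constant $k_\pm$, and it has no zero for $0<|t|\le s_c$.

A single switching would require $u_3>1$ on its $k_+$ side and $u_3\le1$ on its $k_-$ side, which is impossible. A single bang ends with $u_3\neq1$, unless $k=0$, in which case it ends with $u_2>0$. So at least two switchings are needed.

**Order of the bangs.** For decompression, enlarge the problem by allowing any initial equilibrium with stiffness $k_0\in[k_i,k_+]$. Its minimal time is at most $s_{\min}\le s_c$. The transversality condition is

$$P_{11}(1/k'-1/k_0)\le0\quad\text{for all }k'\in[k_i,k_+].$$

An interior $k_0$ would give $P_{11}=0$, which is excluded. The value $k_0=k_+$ would give $P_{11}<0$ and an idle first bang, which is also excluded. Hence $k_0=k_i$ and $P_{11}>0$.

Every fastest protocol of the original problem therefore solves the enlarged one, and has the order $(k_-,k_+,k_-)$.

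For compression, take $k_0\in[k_-,k_i]$ and reverse the signs. If $k_-=0$, the enlarged minimum is still attained, because $\dot D\ge-2D$ keeps $k_0$ away from zero. This proves Result 1.

## III. Minimal work at finite damping

### A. An identity for the excess work

Let $k$ satisfy the PMP with $\pi_0=1$, and let $\tilde k$ be any protocol of the same duration. Define

$$r=\tilde\sigma/\sigma,\qquad d=\tilde D/D,\qquad \Theta=(1-w)\theta,\qquad J=\sigma^2r\dot r .$$

At both ends, $r=d=1$ and $J=0$. Equation (2) gives

$$\dot J=\sigma^2\dot r^2-J+\theta(d/r^2-r^2)-(\tilde k-k)\tilde\sigma^2,$$

$$\tilde u_3-u_3=\sigma^2\dot r^2+2\alpha J+p^2(r^2-1)+\theta(d/r^2-1).$$

We write $\tilde W-W=\int[\tilde u_3-u_3-\frac{d}{ds}(wJ)]\,ds$. The terms proportional to $J=\frac12\sigma^2\frac{d}{ds}(r^2-1)$ are integrated by parts. The coefficient of $r^2-1$ then becomes

$$-\sigma\dot p+w\theta+\tfrac12\tfrac{d}{ds}\big[\sigma^2(\dot w-w)\big]=\Theta-\lambda\sigma^2,$$

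where we used Eq. (S3). Thus

$$\tilde W-W=\int\Big[w(\tilde k-k)\tilde\sigma^2+(1-w)\sigma^2\dot r^2+\Theta\Big(\frac d{r^2}-1\Big)+(\Theta-\lambda\sigma^2)(r^2-1)\Big]ds .$$

Both protocols have the same initial and final $D$, so $\int e^{2s}\sigma^2(r^2-1)\,ds=0$. We may therefore replace $\lambda$ by any solution $\ell$ of Eq. (S2).

Finally we add the following total derivative, whose integral vanishes:

$$\tfrac12\tfrac{d}{ds}(\ell D\ln d)=(\ell\sigma^2-\Theta)\ln d+\ell\sigma^2(r^2/d-1).$$

With $\psi(x)=x-1-\ln x\ge0$, we obtain

$$\begin{aligned}\tilde W-W=\int\Big[&w(\tilde k-k)\tilde\sigma^2+(1-w)\sigma^2\dot r^2+\Theta\,\psi(d/r^2)\\&+\ell\sigma^2\,\psi(r^2/d)+(\Theta-\ell\sigma^2)\,\psi(r^2)\Big]ds.\end{aligned}\tag{S7}$$

Choose $\ell(s_f)=0$, so that $\ell$ is the left side of Eq. (8). Under the hypotheses of Result 3, $0\le\ell\sigma^2\le\Theta$. Together with Eq. (S4), this makes every term nonnegative. Equality forces $r\equiv1$, and hence $\tilde k=k$ almost everywhere. This proves Result 3.

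### B. Long connection times

Take any sequence of global minimizers with $s_f\to\infty$. In this subsection, primes on functions denote derivatives with respect to $\tau=s/s_f$.

**Step 1: the state stays near equilibrium.** Let $L=|\int_{z_i}^{z_f}\sqrt{1+e^{2z}}\,dz|$. The trial paths (S1) give $\limsup s_fW\le L^2$. By Cauchy–Schwarz,

$$\int|\dot z|\,ds\le\sqrt{W(s_f+\Delta)},$$

so $z$ is uniformly bounded.

Every unit interval contains a time at which $p^2+\theta\dot z^2\le W$. Since $k$ is bounded, $\Sigma$ then stays in a fixed compact set of positive definite matrices. Hence $p$ and $\dot z$ are uniformly Lipschitz. Their $L^2$ norms tend to zero, so they tend to zero uniformly.

Now $s_fW=\int_0^1[\sigma^2(\ln\sigma)'^2+\theta z'^2]\,d\tau$, with $\ln\sigma-z\to0$ and $\theta\to1$. By lower semicontinuity, every weak $H^1$ limit $Z$ of $z$ satisfies $\int(1+e^{2Z})Z'^2d\tau\le L^2$. This forces $Z$ to be the constant-speed geodesic. Convergence of the integrals then also gives $z'\to Z'$ strongly in $L^2$.

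In particular, $1/\sigma^2$ eventually stays in a compact subset of $(k_-,k_+)$.

**Step 2: the momenta stay near equilibrium.** Choose any sequence of unit intervals. Normalize $(\pi_0,w,\dot w,\lambda)$ to have norm one at their left ends.

Along a subsequence, the state converges to a constant equilibrium of width $\bar\sigma$. By Eq. (2), $k$ converges weakly to the interior value $1/\bar\sigma^2$. The momenta solve a linear system with bounded coefficients, so they converge uniformly to a nonzero solution of the limiting system.

In the limit, Eq. (S4) forces $w\equiv0$. Equation (S3) then gives $\lambda=\pi_0/\bar\sigma^2$, so the limiting $\pi_0$ is nonzero. For large $s_f$ we may thus set $\pi_0=1$, and

$$w\to0,\qquad \lambda\sigma^2\to1\qquad\text{uniformly on }[0,s_f].$$

The same argument applies when $k_f\to k_i$ at fixed $s_f$, since Eq. (S1) then gives $W=O(\Delta^2)$. In that limit Eq. (8) becomes $1-e^{-2(s_f-s)}\le1$, which holds with a uniform margin. This justifies the remark after Result 3.

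**Step 3: there are no interior bangs.** The function $K=(1-w)(2n-\alpha)-\lambda$ equals $1/\sigma^2+o(1)$, so it lies in $(k_-,k_+)$. Equation (S3) reads

$$\tfrac{d}{ds}\big(\sigma^2e^{-s}\dot w\big)=2\sigma^2e^{-s}(K-k).$$

Wherever $w\ne0$, the right side has the sign of $w$. Thus $w$ cannot leave zero and later return to it.

On a bang, $\dot p=\sigma(n-\alpha-k)$ has a fixed sign and is bounded away from zero. Since $p\to0$, all bangs have length $o(1)$. The zero set of $w$ is therefore a single interval $[s_1,s_2]$, on which $k=K$. There is at most one bang on each side of it.

**Step 4: the signs of the bangs.** Put $h=\dot z$ and $\beta=\lambda D-1$. On $[s_1,s_2]$, with $a=1/\theta=1+h$,

$$\sigma\dot p=\tfrac12\dot\beta=(1+\beta)a-\theta,\qquad \dot h=2a(p/\sigma-h).$$

These equations conserve $E=p^2-h(1+\beta-\theta)$.

Let $\delta$ be the maximum of $|p|+|h|+|\beta|$ on this arc, so that $\delta\to0$. The bangs have length $O(\delta)$, and therefore $h(s_1)$ and $h(s_2)$ are $O(\delta^2)$. Also $\delta>0$, since $\Delta\neq0$.

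Recenter $(p,h,\beta)/\delta$ at any sequence of times in the arc. A subsequence converges locally uniformly to a bounded solution of

$$\bar\sigma\dot p=\tfrac12\dot\beta=\beta+2h,\qquad \dot h=2p/\bar\sigma-2h .$$

This solution is defined on the whole line, or on a half-line with $h=0$ at the endpoint. The eigenvalues of the system are $0$ and $\pm\omega_0$, with $\omega_0=2\sqrt{1+\bar\sigma^{-2}}$. The only possibilities, for some constant $A$, are the following.

- On the line, $(p,h,\beta)=A(\bar\sigma,1,-2)$.
- On $t\ge0$, $h=A(1-e^{-\omega_0t})$ and $p(0)=A\sqrt{1+\bar\sigma^2}$.
- On $t\le0$, $h=A(1-e^{\omega_0t})$ and $p(0)=-A\sqrt{1+\bar\sigma^2}$.

In each case $E/\delta^2\to(1+\bar\sigma^2)A^2$, and $A=0$ only for the zero solution.

Centering where the maximum $\delta$ is attained shows that $\liminf E/\delta^2>0$. Since $E$ is conserved, $A\ne0$ for every choice of centers. Hence $|h|/\delta$ is bounded away from zero on $[s_1+1,s_2-1]$. From $\int h\,ds=\Delta$, we conclude that $h$ has the sign of $\Delta$ there and that $\delta=O(1/s_f)$.

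It follows that $p(s_1)$ has the sign of $\Delta$ and $p(s_2)$ has the opposite sign. Both bangs are therefore present, and on both of them $\dot p$ has the sign of $\Delta$. This means $k=k_-$ for decompression and $k=k_+$ for compression.

Moreover, $s_f(\beta+2h)$ is bounded and tends to zero at every $\tau\in(0,1)$. Combined with Step 1, this gives

$$s_f\beta\to-2Z'\quad\text{strongly in }L^2(0,1).\tag{S8}$$

**Step 5: uniqueness.** Suppose there are two distinct minimizers along a sequence $s_f\to\infty$. Put $\eta=\ln r$ and $\zeta=\frac12\ln d$. Both tend to zero uniformly, by Step 1.

Use Eq. (S7) with $\ell=\lambda$ and drop its nonnegative first term. Note that $\dot\zeta=a(r^2/d-1)$ and $\Theta-\lambda\sigma^2=-\dot\beta/2$. Integrating the last term by parts gives

$$0\ge[1+o(1)]\int_0^1(\sigma^2\eta'^2+\zeta'^2)\,d\tau+\int_0^1s_f\beta\,(e^{2\eta}-1)\,\eta'\,d\tau.\tag{S9}$$

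Divide by $\int(\eta'^2+\zeta'^2)d\tau>0$ and normalize $\eta,\zeta$ accordingly. Since $\eta-\zeta=O(|\zeta'|/s_f)$, along a subsequence they have a common limit $f$, uniformly and weakly in $H_0^1$. By Eq. (S8),

$$0\ge\int_0^1\big[(1+e^{2Z})f'^2-4Z'ff'\big]d\tau=\int_0^1\Big[\big(\sqrt{1+e^{2Z}}\,f\big)'\Big]^2d\tau .$$

The equality follows by parts. Indeed, with $\chi=\sqrt{1+e^{2Z}}$, the geodesic equation $\chi Z'=\pm L$ implies $\chi\chi''=-2Z''$.

Therefore $f=0$. The normalized second integral in Eq. (S9) then tends to zero, while the first stays bounded away from zero. This contradiction completes the proof of Result 4.

## IV. Elementary operations at weak damping

From now on we rescale $x\to Qx$, and with it $\sigma\to Q\sigma$ and $D\to Q^2D$. We set $q=k/Q^2$. Then $\sigma_i=D_i=1$, and

$$\frac{\ddot\sigma+\dot\sigma}{Q^2}+q\sigma=\frac D{\sigma^3},\qquad \dot D=2(\sigma^2-D),\qquad u_3=\frac{\dot\sigma^2}{Q^2}+\frac{D}{\sigma^2}.\tag{S10}$$

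Constants $C$ are independent of $Q$.

**Reshaping.** *Within a compact set of positive definite covariances, any state can be brought to within $O(1/Q)$ of any other with the same determinant. The duration and the irreversible work are $O(1/Q)$.*

In the time $Qs$, the frictionless propagators for two distinct positive stiffnesses form two periodic one-parameter subgroups of $SL(2,\mathbb R)$. Their generators and their commutator span the Lie algebra. Every element of the group is thus a finite product of such propagators, with positive durations by periodicity.

The products with at most $N$ factors form a compact set. By Baire's theorem, one of these sets has an interior point. Finitely many of its translates cover any given compact set, so the total duration is uniformly bounded there.

The group acts transitively on covariances of given determinant. Over a bounded interval of $Qs$, friction and noise change the result by $O(1/Q)$.

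**Holding.** At constant $q$, put $\mathcal E=(u_3+q\sigma^2)/2$ and $\mathcal A=\sqrt{\mathcal E^2-qD}$. In the coordinates $(\sqrt q\,x,v)$, the propagator is $e^{-s/2}$ times a rotation, up to $O(1/Q)$. It acts by congruence on the deviation of $\Sigma$ from equilibrium.

Hence, as $Q\to\infty$, both $\mathcal E-1$ and $\mathcal A$ decay as $e^{-s}$. Both $u_3$ and $q\sigma^2$ converge weakly to $\mathcal E$, and

$$\dot D=2(\mathcal E/q-D).\tag{S11}$$

**Exact landing.** *There is a $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and $1/Q\le s_L\le1$, and suppose that*

$$|\sigma-\sigma_f|+|\dot\sigma|/Q\le\delta,\qquad |D-D_f|\le\delta s_L .$$

*Then the target can be reached exactly in a time $s_L$, with irreversible work $O(\delta^2s_L)$.*

Prescribe $\sigma(s)=\sigma_f+f(Qs)+b\,\phi(s/s_L)$. The function $f$ matches the initial data, vanishes beyond argument 1, and has $C^2$ norm $O(\delta)$. The function $\phi\ge0$ is a fixed smooth bump supported in $(0,1)$.

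Integrating the equation for $D$ gives

$$D(s_L)-D_f=s_L\big[c_0b+O(\delta+b^2)\big],$$

with $c_0$ bounded below by a positive constant. The right side vanishes for some $b=O(\delta)$. Equation (S10) then gives $q=q_f+O(\delta)$, which respects the bounds. The work follows from Eq. (3).

## V. Minimal work at weak damping

### A. Limits of arbitrary protocols

Take any sequence of protocols with $Q\to\infty$ and fixed $s_f$. Since $\int a\,ds=s_f+\Delta$, the function $z$ is bounded and has bounded variation, uniformly in $Q$. Thus $\sigma^2=Da$ is bounded in $L^1$.

Equation (S10) gives the virial relation

$$u_3-q\sigma^2=\frac1{2Q^2}\Big(\frac{d^2}{ds^2}+\frac d{ds}\Big)\sigma^2 .$$

Two integrations by parts, with $\dot\sigma=0$ at both ends, give $\int f\,(u_3-q\sigma^2)\,ds=O(Q^{-2})$ for every $f\in C^2[0,s_f]$.

Along a subsequence, $u_3\,ds$ and $\sigma^2ds$ therefore converge to finite measures $\mu$ and $\nu$ on $[0,s_f]$. By Helly's theorem, we may assume that $D$ converges pointwise. The limits satisfy

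$$q_-\nu\le\mu\le q_+\nu,\qquad dD=2\nu-2D\,ds,$$

where jumps at the two endpoints are included. In particular, the singular part of $dz$ is nonnegative.

Write $\bar u$ and $Da$ for the densities of the absolutely continuous parts of $\mu$ and $\nu$. For every $t>0$, the inequality $u_3+t^2\sigma^2\ge2t\sqrt D$ passes to the limit. It yields $\bar ua\ge1$. Altogether,

$$\max(1/a,\;q_-Da)\le\bar u\le q_+Da,\qquad \dot z=a-1\quad\text{a.e.},\tag{S12}$$

$$\lim W\ge\int(\bar u+a-2)\,ds+\int d^{\,\rm sing}\big(z+\tfrac12q_-D\big).\tag{S13}$$

Here $d^{\,\rm sing}$ denotes the singular part of the derivative.

### B. Lower bound

For $y$ between $y_i$ and $y_f$, define

$$\Gamma_\varepsilon(y)=\inf\frac{\bar u+a-2+\varepsilon}{|a-1|}.$$

The infimum is over pairs $(\bar u,a)$ that satisfy Eq. (S12) and for which $a-1$ has the sign of $\Delta$.

When $\bar u=\theta=1/a$, the ratio equals $|1-\theta|+\varepsilon\theta/|1-\theta|$. As a function of $|1-\theta|$, it decreases up to $\sqrt\varepsilon$ and increases afterwards.

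For compression, Eq. (S12) requires $\theta\le y$, so the minimum is at $\theta_\varepsilon$.

For decompression, the choice $\bar u=\theta$ is allowed when $\theta\ge y$, and the minimum over that range is again at $\theta_\varepsilon$. When $\theta<y$, the best choice is $\bar u=y^2a$, and the ratio equals

$$1+y^2+\frac{y^2+\varepsilon-1}{a-1}.$$

This is monotone in $a$. It improves on $\theta_\varepsilon$ exactly when $y^2>1-\varepsilon$, and the infimum is then $1+y^2$.

Let $s(\varepsilon)$ and $\mathcal W(\varepsilon)$ denote the two right sides of Eq. (9). We have shown that

$$\int\Gamma_\varepsilon\,|dz|=\mathcal W(\varepsilon)+\varepsilon\,s(\varepsilon),$$

where the integral runs between $z_i$ and $z_f$.

Now let $F\in C^1$ satisfy $0\le F'\operatorname{sgn}\Delta\le\Gamma_\varepsilon$ between $z_i$ and $z_f$, with $F'=0$ outside. Since $\bar u+a-2\ge0$, for either sign of $a-1$ we have

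$$F'(z)(a-1)\le\bar u+a-2+\varepsilon.\tag{S14}$$

We also have $F'\le1+q_-e^{2z}$, which is the $z$-derivative of $z+\frac12q_-D$.

We apply the chain rule for functions of bounded variation [14]. It states that $dF(z)$ equals $F'(z)\,dz$ away from jumps, and equals the increment of $F$ at each jump. Since $d^{\,\rm sing}z\ge0$, Eqs. (S13) and (S14) give

$$F(z_f)-F(z_i)\le\lim W+\varepsilon s_f .$$

The function $s(\varepsilon)$ is continuous and covers the range of durations in Result 5. Choose $\varepsilon$ with $s(\varepsilon)=s_f$, and let $|F'|$ increase to $\Gamma_\varepsilon$. This gives $\lim W\ge\mathcal W(\varepsilon)=W_\infty$.

The definition of $\Gamma$ also gives $W_\infty(s_f)=\max_\varepsilon\big[\int\Gamma_\varepsilon|dz|-\varepsilon s_f\big]$. So $W_\infty$ is well defined, convex and continuous.

### C. Protocols attaining the bound

Between $y_i$ and $y_*$, approximate the admissible stiffness $q=\theta_\varepsilon^2/D$ by a step function of time. Before each step, reshape to $\mathcal A=0$, and then hold. During a hold, $\bar u=1/a=\sqrt{qD}$. As the steps are refined, the duration and the work converge to the first integrals in Eq. (9).

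Between $y_*$ and $y_f$, reshape to a large value of $\mathcal E$ and hold at $q_-$. By Eq. (S11), the duration is $O(1/\mathcal E)$. Since $\bar u=y^2a$, the work tends to $\int(1+y^2)\,dy/y$ as $\mathcal E\to\infty$.

Finally, reshape to the target and land with a small fixed $s_L$.

We take $Q\to\infty$ first and remove the other approximations afterwards. To meet the deadline, we start from a duration slightly below $s_f$ and wait at the end. Continuity of $W_\infty$ then shows that the limit superior of the minimal work is at most $W_\infty(s_f)$.

### D. Failure of three-stage protocols

We claim that the rescaled $\sigma$ is bounded, uniformly in $Q$, on bang–Euler-Lagrange–bang protocols. On the bangs this is clear, since each has bounded duration and adjoins an equilibrium.

Suppose that $\sigma$ attains its maximum inside the middle arc, and return briefly to unscaled variables. If $n>k_-/4$ at that time, then $\sigma^4<4D/k_-$, which is the required bound.

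Otherwise, Eq. (S5) with $\alpha=0$ gives $\lambda\le-k_-/2$. By Eq. (S2), this persists until the end $s_2$ of the arc. Hence $\dot p\le-k_-\sigma/2$ and $p\le0$, so $p^2+k_-\sigma^2/2$ is nondecreasing. Its value at $s_2$ is bounded, because that state belongs to the last bang. The claim follows.

The limiting $z$ is therefore Lipschitz and has no jumps. If $y_*\neq y_f$, it spends a positive time in $y_*<y<y_f$. There, with $F'=\Gamma_\varepsilon=1+y^2$, Eq. (S14) has a slack of at least $y^2+\varepsilon-1>0$. So $\lim W>W_\infty$ along every convergent subsequence. This completes the proof of Result 5.

## VI. Minimal time at weak damping

### A. Compression

With $y=\sqrt{q_+D}$, Eq. (S12) implies $a\ge1/y$. Hence $dy\ge(1-y)\,ds$, so $(y-1)e^s$ is nondecreasing and

$$s_f\ge\ln\frac{y_i-1}{y_f-1}.$$

To approach this bound, reshape to $\mathcal A=0$ at $q_+$ and hold until $D=D_f$. Then reshape to the target and land.

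For three-bang protocols of bounded duration, pass to a subsequence on which the three lengths converge. On each bang, Eq. (S11) gives

$$\dot y=\sqrt{q_+/q}\,\sqrt{1+\mathcal A^2/(qD)}-y .$$

The middle bang has $q<q_+$. Each outer bang has $\mathcal A>0$, because it adjoins an equilibrium whose stiffness differs from $q_+$. Thus $\dot y>1-y$ throughout, and the limiting duration is strictly longer. This proves Eq. (7).

### B. Decompression

Let $\tau=Qs$ and $Y=e^{s/2}x$, with primes now denoting $d/d\tau$. Then

$$Y''+\hat qY=\text{noise},\qquad \hat q=q-1/(4Q^2).$$

Let $U(\tau)\in SL(2,\mathbb R)$ be the propagator of the homogeneous equation, and let $e_2=(0,1)^T$. The covariance of $(Y,Y')$ is $UGU^T$, where

$$G'=\frac{2e^s}{Q}\,U^{-1}e_2e_2^TU^{-T},\qquad \det G=e^{2s}D.\tag{S15}$$

It suffices to consider $s_f\le1$.

**Maximal growth rate.** We construct an extremal norm of the kind introduced in Ref. [15]. Let $\xi=Y'/Y$, so that $\xi'=-\xi^2-\hat q$. Define

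$$\rho(\xi)=\max_{\hat q}\frac{\xi-\Lambda_Q}{\xi^2+\hat q},\qquad \mathcal N=|Y|\exp\int_0^\xi\rho .$$

The maximum selects $q_-$ for $\xi>\Lambda_Q$ and $q_+$ for $\xi<\Lambda_Q$.

Choose $\Lambda_Q$ so that the principal value of $\int_{-\infty}^\infty\rho$ vanishes. As a function of $\Lambda_Q$, this integral is positive at zero, has a negative derivative, and tends to $-\infty$. Its root is therefore unique. Evaluating the integral gives Eq. (5), with $\omega_\pm^2$ shifted by $-1/(4Q^2)$. Hence $\Lambda_Q=\Lambda+O(Q^{-2})$.

With this choice, $\mathcal N$ extends continuously through $Y=0$ and is comparable to the Euclidean norm of $(Y,Y')$. Moreover,

$$(\ln\mathcal N)'=\xi-\rho(\xi)(\xi^2+\hat q)\le\Lambda_Q .$$

A matrix in $SL(2,\mathbb R)$ has the same norm as its inverse. So every propagator over a time $\tau\le Q$, forward or backward, has norm at most $Ce^{\Lambda\tau}$.

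Applying the maximizing rule along one solution defines a periodic control, which we call the pump. If its period is $\tau_p$, its one-period propagator $M$ has eigenvalues $-e^{\pm\Lambda_Q\tau_p}$.

**Lower bound.** Propagating from the initial state gives $\sigma^2\le Ce^{2\Lambda\tau}$. Since $G$ is increasing, propagating back from the target gives $\sigma^2\le Ce^{2\Lambda(\tau_f-\tau)}$. Hence

$$D_f-1\le\frac2Q\int_0^{\tau_f}\sigma^2\,d\tau\le\frac{Ce^{\Lambda\tau_f}}{Q},$$

so $\tau_f\ge(\ln Q)/\Lambda-C$.

**Upper bound.** Choose $X\in SL(2,\mathbb R)$ that exchanges the two eigendirections of $M$. Then $M^NXM^N=X$ for every $N$. The matrix $X$ can be chosen bounded as $Q\to\infty$. By the reshaping argument applied to $\hat q$, it can be realized exactly in a bounded time $\tau$.

Consider the following sequence, with integers $j$ and $N$ to be fixed:

1. Pump for a time $\tau_0\in[0,j\tau_p]$.
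2. Restart the pump and run it for $N$ periods.
3. Apply $X$.
4. Pump for $N$ further periods.

The total propagator is $XU(\tau_0)$, which is bounded for fixed $j$.

By Eq. (S15), the trace of $G(\tau_f)-G(0)$ is comparable to $Q^{-1}\int(U_{11}^2+U_{12}^2)\,d\tau$. On a unit interval, the $L^2$ norm of a solution $Y$ is comparable to the norm of $(Y,Y')$. The trace is therefore comparable to

$$Q^{-1}e^{2\Lambda(N\tau_p+j\tau_p)}\ \text{ at }\tau_0=j\tau_p,\qquad Q^{-1}e^{2\Lambda N\tau_p}\ \text{ at }\tau_0=0,$$

with constants independent of $j$ and $N$. For intermediate $\tau_0$, it is at most a constant times the first expression.

Choose $N$ so that $Q^{-1}e^{2\Lambda N\tau_p}$ lies between two sufficiently small positive constants. Then $s_f\to0$, and the final $D$ is below $D_f$ at $\tau_0=0$. Next choose $j$, independent of $Q$, so large that the final $D$ exceeds $D_f$ at $\tau_0=j\tau_p$. This is possible because $\det G(\tau_f)-\det G(0)$ is at least a constant times the above trace.

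By continuity, some $\tau_0$ gives $D=D_f$ exactly. The final covariance then lies in a fixed compact set. Reshaping leaves errors $O(1/Q)$. Landing removes them in a time $s_L=C/Q$, for $C$ large enough. The total duration is

$$\tau_f=2N\tau_p+O(1)=\frac{\ln Q}{\Lambda}+O(1),$$

which proves Eq. (6).

**Protocols with few bangs.** A bang of duration $s\le1$ multiplies $1+\operatorname{tr}\Sigma$ by at most a constant. A protocol with $N_b$ bangs and $s_f\le1$ therefore has $\sigma^2\le C^{N_b}$, and

$$D_f-1\le2C^{N_b}s_f .$$

For $N_b=3$, this bounds $s_{\rm th}$ below by a positive constant. It also shows that a bang-bang protocol attaining Eq. (6) needs at least of order $\ln Q$ switchings. This completes the proof of Result 2.
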